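\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.8,centering]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bw}{\mathsf{B}}
\newcommand{\Np}{\mathsf{N}}
\newcommand{\Mk}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title[Reconstruction from the register]{Reconstructing splitting trees and L\'evy processes from their registers}
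\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The splitting trees of Lambert and Uribe Bravo are built depth first, by running a L\'evy process along their contour. We ask whether they can instead be built in order of date from their register, which lists the birth date, the lifetime and the rank in the population of every individual. The register is a Poisson random measure, together with a white noise when there is a Gaussian component. We prove that it determines the tree, including its order and its measure, for every Laplace exponent of infinite variation.

The register makes sense for any L\'evy process with local times, and is the continuum version of the Diaconis--Fulton stacks of a random walk. We prove that it determines the path of every L\'evy process with a Gaussian component, whatever its jumps. When the jumps have both signs the local times cannot be built level by level, and the proof rests on a least action principle. As a consequence, these processes have an abelian property.
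\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A random walk on $\Z$ can be generated in two ways. One can list its increments in the order in which they are made. Alternatively, following Diaconis and Fulton \cite{DF}, one can place a stack of independent instructions at each site, and let the walker obey the $k$-th instruction of a site at its $k$-th visit there. The second description underlies Wilson's algorithm \cite{Wil}. It also gives the abelian property: when several walkers share the stacks, the set of instructions used does not depend on who moves first.

For trees, these are the depth-first and the chronological descriptions. Suppose that individuals have iid lifetimes and give birth at constant rate. The contour of the resulting splitting tree is a L\'evy process with one jump per individual \cite{Lam}. The stack at level $a$ records the births at date $a$ according to the position of the mother among the living. Reading the stacks by increasing level rebuilds the tree, one birth at a time.

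Lambert and Uribe Bravo \cite{LUB1} constructed splitting trees with infinite variation from the depth-first description. In \cite{LUB2} they studied the genealogy of these trees and proved a Ray--Knight theorem for it. In such a tree birth dates are dense, so there is no first birth from which to start a chronological construction. The stacks still have a limit, which we call the register. However, the limit erases the microscopic instructions, and any one of them can divert the walker. Our purpose is to decide whether information is lost in this way.

\subsection{Preliminaries}

\subsubsection{L\'evy processes and their local times}
Let
\[
X_t=x+ct+\sigma B_t+\int_0^t\!\!\int y\,\big[J(ds,dy)-\ind{|y|\le1}\,ds\,\pi(dy)\big]
\]
be a real L\'evy process with filtration $(\Hh_t)$. Here $B$ is a standard Brownian motion and $J$ is a Poisson random measure with intensity $ds\,\pi(dy)$. A tilde denotes compensation, and filtrations are given the usual augmentation. When $\sigma=0$, all Gaussian terms are to be omitted. We assume:
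\begin{description}
\item[Hypothesis (H)] $X$ has infinite variation, and either $\sigma>0$ or $\pi$ is carried by one of the half-lines $(0,\infty)$, $(-\infty,0)$.
\end{description}
Then $X$ has local times \cite[Ch.~V]{Ber}. We use the version
\[
L^a_t=\liminf_{n\to\infty}2^n\int_0^t\ind{a-2^{-n}<X_s\le a}\,ds ,
\]
which only involves the path below $a$. It is a density of the occupation measure, and is continuous in $t$ for a.e.\ $a$. It is jointly continuous when $\sigma>0$, but not in general \cite{Bar}.

The \textbf{rank} at time $t$ is $\rho_t=L^{X_{t-}}_t$. Put $T^{a,z}=\inf\{t:L^a_t>z\}$. The occupation formula and a change of variables give, for Borel $f\ge0$ and $T\le\infty$,
\begin{equation}\label{occ}
\int_0^Tf(t,X_t,\rho_t)\,dt=\int da\int_0^{L^a_T}f(T^{a,z},a,z)\,dz .
\end{equation}

\subsubsection{Splitting trees}
Let
\[
\Psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty]}\big(e^{-\lambda y}-1+\lambda y\ind{y\le1}\big)\,\pi(dy)
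\]
be the Laplace exponent of a spectrally positive L\'evy process of infinite variation, and put $\sigma^2=2\beta$. The killing rate is included as an atom of $\pi$ at $\infty$. Let $b$ be the largest root of $\Psi$.

The scale function $W$ vanishes on $[-\infty,0]$, is continuous, and has Laplace transform $1/\Psi$ on $(b,\infty)$. We need two facts from \cite{KKR}. First, $w=W'$ is continuous and positive on $(0,\infty)$, with $w(0+)=1/\beta\in(0,\infty]$. Second, $e^{-bu}W(u)$ is a renewal function, hence subadditive. Thus, for $R,h>0$,
\begin{equation}\label{Wfacts}
\inf_{(0,R]}w>0\qquad\text{and}\qquad W(2h)\le2e^{bh}W(h).
\end{equation}
We set $w=0$ on $(-\infty,0]$.

Let $\eta^\Psi_x$ be the law of the splitting tree whose ancestor has lifetime $x>0$, as in \cite{LUB2}. It is a totally ordered measured (TOM) tree, and the distance of a point to the root is its date. The \textbf{splitting forest} is a sequence of independent trees with this law.

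By \cite{LUB1}, the forest is determined by the contours $Y^R$ of its truncations at the dates $R>0$. The process $Y^R$ is the $\Psi$-L\'evy process started at $x\wedge R$, reflected below $R$, and restarted from $x\wedge R$ each time it hits $0$. An infinite jump sends it to $R$. For $r<R$, $Y^r$ is obtained by time-changing $Y^R$ to remain below $r$.

We keep track of the pair $(B,J)$ driving $Y^R$, so that $J$ records whole lifetimes. These pairs are also consistent under time change (Lemma \ref{trunc}), and so can be defined on one space for all $R$. Let $\F_R$ be the $\sigma$-field generated by the pair driving $Y^R$. It describes the forest up to date $R$ and the lifetimes of those born by then.

Away from $0$ and $R$, $Y^R$ moves as a L\'evy process, and it spends no time at these two levels. We define $L$, $\rho$ and $T^{a,z}$ for it as above, and \eqref{occ} holds.

\subsubsection{The register}
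A \textbf{noise} is a pair $\Nn=(\Bw,\Np)$ consisting of a white noise $\Bw(da,dz)$ on $\R\times(0,\infty)$ and an independent Poisson random measure $\Np(da,dz,dy)$ with intensity $da\,dz\,\pi(dy)$. We call $a$ the level and $z$ the rank.

\begin{definition}
Let $(\Bw',\Np')$ be a noise independent of $X$. The \textbf{register} of $X$ is
\[
\Bw(g)=\int_0^\infty g(X_t,\rho_t)\,dB_t+\Bw'\big(g\ind{z>L^a_\infty}\big),\qquad
\Np=\sum_{t:\Delta X_t\ne0}\delta_{(X_{t-},\rho_t,\Delta X_t)}+\ind{z>L^a_\infty}\Np' .
\]
\end{definition}

The auxiliary noise fills the part of the stacks that is never read. The register of $Y^R$ is defined in the same way on the levels $(0,R)$, with the jump sizes given by $J$. It needs no filling, since $L^a_\infty=\infty$ for a.e.\ $a$ by \eqref{mean} below. These registers agree as $R$ varies and form the register of the forest. Each individual other than the ancestors contributes the atom (birth date, rank, lifetime). Its rank is the size of the population alive at its birth date that precedes it in the total order.

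We say that a random variable is \textbf{determined} if it is almost surely equal to a measurable function of the register.

\subsection{Statement of the results}

\begin{theorem}\label{treeThm}
Let $\Psi$ be any Laplace exponent of infinite variation, possibly supercritical or killed. The register of the splitting forest is a noise. For every $R>0$, the contour $Y^R$ is a measurable function of the restriction of the register to the dates in $(0,R)$. In particular the forest is determined, and $(\F_R)$ is the filtration generated by the register.
\end{theorem}

When $\beta=0$, a single Poisson random measure, revealed in order of date, therefore generates the tree with its order and its measure. It also generates everything built from the tree in \cite{LUB2}, such as the prolific skeleton and the genealogical tree. For every $\Psi$, It\^o's representation theorem shows that each square integrable $(\F_R)$-martingale is a stochastic integral with respect to the register.

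Our second result does not need a tree.

\begin{theorem}\label{levyThm}
Under Hypothesis (H), the register of $X$ is a noise and $X$ is determined. In particular this holds for every L\'evy process with a Gaussian component, with no condition on its L\'evy measure.
\end{theorem}

Theorem \ref{levyThm} lets us run several L\'evy processes on one noise. Let $\Mk$ be an independent Poisson measure of \textbf{marks} on $\R\times(0,\infty)$, with unit intensity. Release a walker from $x_1$, let it read $\Nn$, and kill it when $(X,\rho)$ first meets a mark. Remove what it has read, lowering the remaining ranks accordingly. Then release a walker from $x_2$, and so on.

\begin{corollary}[Abelian property]\label{abelian}
Let $\sigma>0$. The sum of the local times of the walkers released from $x_1,\dots,x_n$ is almost surely the same for every order of release.
\end{corollary}

The white noise $\Bw$ was introduced for Brownian motion and its perturbed versions by A\"id\'ekon, Hu and Shi \cite{AHS}, building on the excursion filtration of Walsh \cite{Wal} and on Jeulin \cite{Jeu}. They show that Brownian local times solve the equation of Dawson and Li \cite{DL}, which is pathwise unique. The Brownian case of our theorems is essentially contained in these works. Li, Li and Zhang \cite{LLZ} give a representation of this kind for the local times of the height process, that is, for genealogical L\'evy forests.

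In the presence of jumps, local times are not Markovian in the level \cite{EK}. For spectrally one-sided processes, Contreras and Rivero \cite{CR} describe their law. Xu shows that they solve a stochastic Volterra equation, with uniqueness in law in the stable case \cite{Xu1}, and with strong uniqueness and a comparison principle when $\beta>0$ \cite{Xu2}. These results concern the local times at a stopping time. They do not recover the path, and they do not allow jumps of both signs.

A statement such as Theorem \ref{treeThm} is not automatic: for the closely related rough Heston equation, pathwise uniqueness has recently been shown to fail \cite{Hub,Neu}.

There are two proofs. For splitting trees, we take two forests with the same register and compare the ranks that they give to the same individual at a later date. A discrepancy at one date is bounded by an average of discrepancies at earlier dates. Iterating gives a decreasing Markov chain of dates, along which the discrepancy disappears.

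With jumps of both signs, the local time at one level depends on the noise at all levels, and that argument breaks down. We then work with lattice stacks and the least action principle \cite{DF,FLP}. We show that all the small jumps can be executed after the walker has died, by auxiliary walkers whose total lifetime is small. On the way we prove that random walk stacks are stable under the removal of small jumps (Proposition \ref{stability}).

Neither proof covers processes with $\sigma=0$ and jumps of both signs. We do not know whether a symmetric stable process of index in $(1,2)$ is determined by its register.

\subsection{Organization}
Section \ref{secNoise} contains the basic properties of the register. Section \ref{secComp} proves a comparison estimate. Section \ref{secTree} uses it to prove Theorem \ref{treeThm} and the one-sided case of Theorem \ref{levyThm}. Section \ref{secTwo} completes the proof of Theorem \ref{levyThm} and proves Corollary \ref{abelian}.

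\section{The register as a noise}\label{secNoise}

The following lemma holds both for $X$ and for $Y^R$. For a finite stopping time $T$, let $\theta_T\Nn$ be the part of the register above the graph of $L_T$, with ranks lowered by $L_T$. It is the register of the path after $T$.

\begin{lemma}\label{noise}
\begin{enumerate}
\item The register is a noise.
\item $\theta_T\Nn$ is a noise independent of $\Hh_T$. Hence the joint law of $\Nn$ and of the path stopped at $T$ depends only on the law of the stopped path and of its driving pair.
\item If $L_T$ is determined, so is $\theta_T\Nn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in L^2(da\,dz)$, and let $f$ be bounded and vanish outside a set of finite intensity. Put $\cE=\exp(i\Bw(g)+i\Np(f))$ and $\gamma=-g^2/2+\int(e^{if}-1)\,d\pi$. By \eqref{occ} and It\^o's formula,
\begin{equation}\label{expmart}
\cE_t=\exp\Big(i\int_0^tg(X_s,\rho_s)\,dB_s+i\int_0^t\!\!\int f(X_{s-},\rho_s,y)\,J(ds,dy)+\iint_{z>L^a_t}\gamma\,da\,dz\Big)
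\end{equation}
is a bounded martingale. Integrating out the auxiliary noise gives $\cE_\infty=\E[\cE\mid\Hh_\infty]$. So $\cE_t=\E[\cE\mid\Hh_t]$ and $\E\cE=\exp\iint\gamma$, which proves (1).

Assertion (2) follows from (1) and the strong Markov property.

Assertion (3) is clear for $\Np$. If $\sigma>0$, then $L_T$ is continuous. So $g(a,z-L_T^a)\ind{z>L_T^a}$ is an $L^2$ limit of combinations of indicators of dyadic squares lying above its graph, with coefficients that are functions of $L_T$. Conditioning on $\Hh_T$, we see that the same combinations of values of $\Bw$ converge in probability to $\theta_T\Bw(g)$.
\end{proof}

We will use the following standard fact, which goes back to \cite{YW}. A random variable is determined if and only if two copies of it, conditionally independent given the register, are almost surely equal.

\section{A comparison estimate for Ray--Knight equations}\label{secComp}

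In this section and the next, $\Psi$ and $R$ are fixed, and constants $C$ depend only on them.

\subsection{Identities for the scale function}
Write $\bar\pi(v)=\pi((v,\infty])$. For $u,h>0$, put $w_h=w\ind{(0,h)}$ and
\begin{align*}
k(u)&=\sigma^2w(u)^2+\int\big(W(u)-W(u-y)\big)^2\,\pi(dy),\\
\omega_h(dv)&=\beta w(h)\,\delta_h(dv)+\ind{v>h}\Big(\int_0^hw(h-q)\,\bar\pi(v-h+q)\,dq\Big)dv .
\end{align*}
The measure $\omega_h$ is locally finite and is carried by $[h,\infty)$.

\begin{lemma}\label{scale}
For a.e.\ $h$ we have $w=w_h+\omega_h*w$ a.e. Moreover $k*w=2Ww$ a.e., $k*W=W^2$, and $\int_0^hk\le CW(h)$ for $h\le R$.
\end{lemma}

\begin{proof}
The first claim says that, for a.e.\ $(v,h)$,
\begin{equation}\label{ladder}
w(v+h)=\beta w(v)w(h)+\int_0^v\!\!\int_0^hw(v-p)\,\bar\pi(p+q)\,w(h-q)\,dq\,dp .
\end{equation}
The Laplace transform of $w$ is $1/\Phi$, where $\Phi(\lambda)=\Psi(\lambda)/\lambda$. The L\'evy--Khintchine formula gives
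\[
\frac{\Phi(\lambda')-\Phi(\lambda)}{\lambda'-\lambda}=\beta+\int_0^\infty\!\!\int_0^\infty e^{-\lambda p-\lambda'q}\,\bar\pi(p+q)\,dp\,dq .
\]
Dividing by $\Phi(\lambda)\Phi(\lambda')$, we find that the two sides of \eqref{ladder} have the same double Laplace transform.

Now take $v=s-h$ in \eqref{ladder}, multiply by $w(h)$ and integrate over $h\in(0,s)$. With $u=h+p$ and $p'=p+q$ we get
\[
W(s)w(s)=\int_0^sw(s-u)\Big[\beta w(u)^2+\iint_{0<p<p'<u}w(u-p)\,w(u-p')\,\bar\pi(p')\,dp\,dp'\Big]du .
\]
The bracket equals $k(u)/2$, so $k*w=2Ww$. Integrating gives $k*W=W^2$. Hence $W(h)\int_0^hk\le W(2h)^2$, and \eqref{Wfacts} gives the last claim.
\end{proof}

\subsection{The estimate}
Let $(\G_r)$ be a filtration indexed by levels. A noise is a \textbf{$\G$-noise} if, for each $r$, its restriction to levels at most $r$ is $\G_r$-measurable and its restriction to higher levels is independent of $\G_r$. For a predictable field $H(r,z)$ and a function $v$, set
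\[
I(H,v)=\sigma\iint H(r,z)\,v(r)\,\Bw(dr,dz)+\iiint H(r,z)\Big(\int_r^{r+y}v\Big)\,\tilde\Np(dr,dz,dy).
\]
Suppose that $|H|\le1$ and that $H$ vanishes at levels below $a$. Then $I(H,w(s-\cdot))$ is the terminal value of a martingale with jumps bounded by $W(s-a)$ and with predictable bracket $\int k(s-r)\int H(r,z)^2\,dz\,dr$.

Let $\nu$ be a $\G_a$-measurable measure on $[a,R)$ whose mass has finite mean. A predictable process $\ell\ge0$ with $\E\int_a^R\ell<\infty$ \textbf{has input $\nu$ from level $a$} if, almost surely,
\begin{equation}\label{RK}
\ell(s)=w*\nu(s)+I\big(\ind{r>a,\ z\le\ell(r)},\,w(s-\cdot)\big)\qquad\text{for a.e.\ }s\in(a,R).
\end{equation}
This is the type of equation found in \cite{Xu1,Xu2}.

\begin{proposition}\label{comparison}
If $\ell$ and $\ell'$ have inputs $\nu$ and $\nu'$ from level $a$, for the same $\G$-noise, then $\E|\ell-\ell'|\le w*\E|\nu-\nu'|$ a.e.\ on $(a,R)$.
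\end{proposition}

\begin{proof}
We may take $a=0$. Put $D=\ell-\ell'$, $m=\E|D|$, $\mu=\nu-\nu'$ and $H=\ind{z\le\ell(r)}-\ind{z\le\ell'(r)}$. Then $\int H\,dz=D$ and $\int H^2dz=|D|$. Statements about levels are meant to hold almost everywhere.

\emph{Step 1: restarting the equation.} Let $r=s-h>0$. By Lemma \ref{scale} and the stochastic Fubini theorem,
\[
D(s)=w_h*\mu(s)+I\big(H,w_h(s-\cdot)\big)+\omega_h*D(s).
\]
In the middle term, the atoms $(s_j,z_j,y_j)$ of $\Np$ with $s_j\le r$ give an absolutely convergent sum. Its compensator is the contribution to $\omega_h*D(s)$ of the density of $\omega_h$, so these two terms cancel. Therefore
\begin{equation}\label{restart}
D(s)=G(s)+F(s),\qquad G=w*\mu_r,\quad F(s)=I\big(H\ind{(r,\infty)},w(s-\cdot)\big),
\end{equation}
where $\mu_r$ is the $\G_r$-measurable signed measure
\[
\mu_r(du)=\ind{u>r}\,\mu(du)+\beta D(r)\,\delta_r(du)+\sum_{s_j\le r}H(s_j,z_j)\ind{r<u<s_j+y_j}\,du .
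\]
Define $\mu^*_r$ by the same formula with $|\mu|$, $|D|$ and $|H|$, and let $G^*=w*\mu_r^*$. Then $|G|\le G^*$ and
\begin{equation}\label{meanG}
\E G^*(s)=w_h*\E|\mu|(s)+\omega_h*m(s).
\end{equation}
By Fubini's theorem, for a.e.\ $r$, \eqref{restart} holds for a.e.\ $s>r$. It also holds for $r=0$, with $\mu_0=\mu$ and $\mu_0^*=|\mu|$.

\emph{Step 2: the second moment.} Fix such an $r$. Write $\E_r$ for conditional expectation given $\G_r$, and put $V(s)=W(s-r)$ and $n(s)=(\E_rD(s)^2)^{1/2}$. In this step and the next, convolutions are over $[r,s]$.

We have $n^2=G^2+k*\E_r|D|$. So $n$ is locally integrable, and $n^2\le (G^*)^2+k*n$. By Lemma \ref{scale},
\begin{equation}\label{kG}
k*G^*=(2Ww)*\mu_r^*\le2VG^*\qquad\text{and}\qquad k*V=V^2 .
\end{equation}
Thus $g=G^*+V$ satisfies $g^2\ge(G^*)^2+k*g$. It follows that $e=(n-g)^+$ satisfies $e^2\le(n^2-g^2)^+\le k*e$.

Young's inequality on $(r,s)$ gives $\|e\|_{2p}^2\le\|e\|_p\int_0^{s-r}k$. Iterating from $p=1$ yields $\|e\|_\infty\le\int_0^{s-r}k\le CV(s)$. Hence
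\begin{equation}\label{second}
n\le G^*+CV .
\end{equation}

\emph{Step 3: the fourth moment.} The bracket of $F(s)$ is $k*|D|(s)$. By Minkowski's inequality, \eqref{kG} and \eqref{second}, its conditional $L^2$ norm is at most $k*n\le CV(G^*+V)$. The jumps are at most $V$. The Burkholder--Rosenthal inequality \cite{LLP} bounds the fourth moment of a martingale by a constant times the second moment of its predictable bracket plus the fourth moment of its largest jump. So $\E_rF^4\le CV^2(G^*)^2$ on $\{G^*\ge V\}$.

The map $u\mapsto\E_r|u+F|$ is convex, $\E_rF=0$ and $|G|\le G^*$. Hence, on $\{G^*\ge V\}$,
\begin{equation}\label{fourth}
\E_r|D|\le G^*+2\E_r(|F|-G^*)^+\le G^*+\frac{2\E_rF^4}{(G^*)^3}\le G^*+\frac{CV^2}{G^*}.
\end{equation}

\emph{Step 4: iteration.} Let $M\ge1$ and $r=s-h$, so that $V(s)=W(h)$. On $\{G^*>MV\}$, \eqref{fourth} gives $\E_r|D|\le G^*+CV/M$. On $\{G^*\le MV\}$, \eqref{second} gives $\E_r[|D|;|D|>M^3V]\le CV/M$. For $s<h$ we use \eqref{second} with $r=0$. Together with \eqref{meanG}, this shows that for a.e.\ $h$,
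\[
m\le w_h*\E|\mu|+\omega_h*m+W(h)\,\xi_h ,
\]
where
\[
\xi_h(s)=\frac CM+C\ind{s<h}+\E\Big[\frac{|D(s)|}{W(h)}\,;\,|D(s)|\le M^3W(h)\Big].
\]
The variable in the last expectation is bounded by $M^3$. It vanishes for small $h$, whether or not $D(s)=0$, because $W(0)=0$. So $\limsup_{h\to0}\int_0^R\xi_h\le CR/M$.

Let $U_h=\sum_{j\ge0}\omega_h^{*j}$, which is a finite sum on bounded sets. Lemma \ref{scale} gives $U_h*w_h=w$, and so $U_h([0,R])\,W(h)\le W(R+h)$. Iterating the inequality for $m$, we obtain $m\le w*\E|\mu|+W(h)\,U_h*\xi_h$. Therefore
\[
\int_0^R\big(m-w*\E|\mu|\big)^+\le W(R+h)\int_0^R\xi_h .
\]
Let $h\to0$ and then $M\to\infty$.
\end{proof}

\section{Reconstruction of splitting trees}\label{secTree}

Write $Y=Y^R$ and assume that $x\le R$. This is no restriction, since $Y^R$ depends on $x$ only through $x\wedge R$. Let $\tau$ be the time at which the first tree is completed. It has finite mean. Whenever we stop $Y$ at $\tau$, we set $Y_\tau=0$. Let $Z(s)=L^s_\tau$ be the population size of the first tree at date $s$.

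\subsection{The chronological filtration}
Let $r<R$ and $A_t=\int_0^t\ind{Y_s\le r}\,ds$. Let $(B^r,J^r)$ be the pair obtained from $\ind{Y_{t-}\le r}\,dB_t$ and $\ind{Y_{t-}\le r}\,J(dt,dy)$ by measuring time with $A$.

\begin{lemma}\label{trunc}
The pair $(B^r,J^r)$ has the law of $(B,J)$, and it drives $Y^r$. Square integrable stochastic integrals with respect to $\ind{Y_{t-}>r}\,dB_t$ and $\ind{Y_{t-}>r}\,\tilde J(dt,dy)$ remain martingales in the filtration $(\Hh_t\vee\F_r)$. The register is an $\F$-noise.
\end{lemma}

\begin{proof}
Let $\xi=\exp(iB^r(g)+iJ^r(f))$ with deterministic $g$ and $f$. Since $A_\infty=\infty$, the martingale $\E[\xi\mid\Hh_t]$ is given by the analogue of \eqref{expmart}, with $A_t$ in place of level and rank. Its initial value identifies the law of $(B^r,J^r)$.

This martingale is bounded and is a stochastic integral over $\{Y_{t-}\le r\}$. So its product with any integral over $\{Y_{t-}>r\}$ is a martingale. The variables $\xi$ are total in $L^2(\F_r)$, and the second assertion follows. Applying it to \eqref{expmart}, we see that the register above $r$ is independent of $\F_r$.

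We now apply the Meyer--It\^o formula \cite[Ch.~IV]{Pro} between restarts. As there are no negative jumps, it shows that $Y\wedge r$ is the integral of $\ind{Y_{t-}\le r}$ against the driving L\'evy process, minus a non-decreasing process that grows only when $Y\wedge r=r$. After the time change, this is the Skorokhod problem that defines $Y^r$. Finally, the register below $r$ is that of $Y^r$, and so is $\F_r$-measurable.
\end{proof}

\subsection{Ray--Knight equations for the ranks}
We start from a Tanaka formula. Let $\varphi$ be smooth with compact support in $(0,R)$, and put
\[
f(u)=-\int W(s-u)\varphi(s)\,ds,\qquad\text{so that}\qquad f'(u)=\int w(s-u)\varphi(s)\,ds .
\]
The generator of the L\'evy process multiplies $e^{-\lambda u}$ by $\Psi(\lambda)$. Write $\varphi$ as a superposition of such exponentials, with $\lambda$ on a vertical line to the right of $b$. We find that the generator sends $f$ to $-\varphi$. Since $f$ vanishes near $R$ and beyond, the reflection plays no role.

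It\^o's formula and the stochastic Fubini theorem now give, for a.e.\ $s$, almost surely for all $t\le\tau$,
\begin{equation}\label{tanaka}
L^s_t=W(s-Y_t)-W(s-x)+M^s_t,
\end{equation}
where
\[
M^s_t=\sigma\int_0^tw(s-Y_v)\,dB_v+\int_0^t\!\!\int\big[W(s-Y_{v-})-W(s-Y_{v-}-y)\big]\,\tilde J(dv,dy).
\]
The bracket of $M^s$ at time $\tau$ is $k*Z(s)$, which is integrable for a.e.\ $s$. In particular, for a.e.\ $s\in(0,R)$,
\begin{equation}\label{mean}
0<\E Z(s)=W(s)-W(s-x)\le C\qquad\text{and}\qquad\E Z(s)^2\le C .
\end{equation}

For $0<a<s<R$ and $z>0$, define
\[
\ell^{a,z}(s)=L^s_{T^{a,z}\wedge\tau}.
\]
This is the size of the population at date $s$ that precedes the point of date $a$ and rank $z$. Let $T_j$ be the time of the jump that produces the atom $(s_j,z_j,y_j)$ of $\Np$.

\begin{proposition}\label{lines}
The process $Z$ has input $\ind{0<u<x}\,du$ from level $0$. For a.e.\ $a$ and every $z$, with $T=T^{a,z}\wedge\tau$, the process $\ell^{a,z}$ has the following input from level $a$:
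\[
\nu^{a,z}(du)=\ind{a<u<x}\,du+\beta\,(z\wedge Z(a))\,\delta_a(du)+\sum_{j:\,s_j<a,\ T_j<T}\ind{a<u<s_j+y_j}\,du .
\]
\end{proposition}

\begin{proof}
We treat $\ell=\ell^{a,z}$. The case of $Z$ is the same, with $a=0$ and $T=\tau$.

For $r\ge a$, the local times below $r$ at time $T$ are functionals of $Y^r$. So $\ell$ is $\F$-predictable, by our choice of version, and $\nu^{a,z}$ is $\F_a$-measurable. By \eqref{mean} and the compensation formula, the mass of $\nu^{a,z}$ on $[a,R)$ has finite mean.

Let $\varphi$ be supported in $(a,R)$, and apply the Meyer--It\^o formula to $f(Y\vee a)$ on $[0,T]$. We have $Y_T\in\{0,a\}$. For a.e.\ $a$, the semimartingale local time at $a$ is $2\beta L^a$. Hence
\[
\int\varphi\,\ell=\int f'\,d\nu^{a,z}+M,
\]
where $M$ is the part of the martingale term of $f(Y)$ that comes from the times $t\le T$ with $Y_{t-}>a$.

It remains to show that $M=I(H,f')$ with $H=\ind{r>a,\ z'\le\ell(r)}$, for then \eqref{RK} follows by the stochastic Fubini theorem. We adapt an argument from \cite{AHS}. By \eqref{occ},
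\[
\ind{t\le T,\ Y_t>a}=H(Y_t,\rho_t)\qquad\text{for a.e.\ }t .
\]
Approximate $H$ in $L^2$ by elementary fields $H^n$. On each slab $(r_i,r_{i+1}]$ of a partition of $(a,R]$, the field $H^n$ is a combination of deterministic fields with bounded $\F_{r_i}$-measurable coefficients.

Let $d_i$ be the contribution of the $i$-th slab to $M-I(H^n,f')$. By Lemma \ref{trunc} and the definition of the register, $d_i$ is a stochastic integral in time for the filtration $(\Hh_t\vee\F_{r_i})$. So $\E[d_i\mid\F_{r_i}]=0$. By \eqref{occ}, $\E d_i^2$ is at most a constant, depending on $\varphi$, times the squared $L^2$ norm of $H-H^n$ on the slab.

After a time change, $d_i$ is a functional of $(B^{r_{i+1}},J^{r_{i+1}})$, so it is $\F_{r_{i+1}}$-measurable. The $d_i$ are therefore orthogonal, and $I(H^n,f')\to M$ in $L^2$.
\end{proof}

\subsection{Two forests with the same register}
Let $Y'$ be a copy of $Y$ that is conditionally independent of it given the register $\Nn$. We use primes for its functionals, and put $\G_r=\F_r\vee\F'_r$.

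If $\xi$ is bounded and $\F_r$-measurable, then $\E[\xi\mid\Nn]$ depends only on the register below $r$, by Lemma \ref{trunc}. It follows that $\Nn$ is a $\G$-noise. Propositions \ref{comparison} and \ref{lines} then give $Z=Z'$ a.e.

The two trees thus have the same population sizes, and we must show that they have the same order. Set
\[
\Delta(a,s)=\E\int_0^\infty\big|\ell^{a,z}(s)-\ell'^{\,a,z}(s)\big|\,dz,\qquad 0<a<s<R .
\]
The integrand vanishes for $z\ge Z(a)$, since both terms then equal $Z(s)$.

Fix $a$, and let $\ell_j=L^a_{T_j\wedge\tau}$ be the rank reached at date $a$ by the individual $j$.

\begin{lemma}\label{palm}
For a.e.\ $a$ and every Borel $F\ge0$,
\[
\E\sum_{j:\,s_j<a}F(s_j,y_j)\,|\ell_j-\ell'_j|=\int_0^adr\int\pi(dy)\,F(r,y)\,\Delta(r,a).
\]
\end{lemma}

\begin{proof}
Write $p_j=(s_j,z_j,y_j)$, $p=(r,z,y)$ and $dp=\ind{r<a}\,dr\,dz\,\pi(dy)$. We first show that, for measurable $\Theta\ge0$,
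\begin{equation}\label{campbell}
\E\sum_{j:\,s_j<a}\Theta\big(p_j,\ell_j,\Nn-\delta_{p_j}\big)=\int\E\,\Theta\big(p,\ell^{r,z}(a),\Nn\big)\,dp .
\end{equation}
It is enough to take $\Theta=H(p,l)\,\cE(\Nn)$. Here $\cE$ is as in Lemma \ref{noise}, and $H$ is bounded and vanishes for $p$ outside a set of finite $dp$-measure.

Removing $p_j$ multiplies $\cE$ by $e^{-if(p_j)}$, and $e^{-if(p_j)}\cE_{T_j}=\cE_{T_j-}$. Conditioning on $\Hh_{T_j}$, the left side of \eqref{campbell} becomes $\E\sum_jH(p_j,\ell_j)\,\cE_{T_j-}$. By the compensation formula, and since $\cE_t=\E[\cE\mid\Hh_t]$, this equals
\[
\E\Big[\cE\int_0^\infty\!\!\int H\big((Y_t,\rho_t,y),L^a_{t\wedge\tau}\big)\,\pi(dy)\,dt\Big].
\]
By \eqref{occ}, this is the right side of \eqref{campbell}.

Let $Q(p,\Nn)$ be the conditional law of $\ell^{r,z}(a)$ given $\Nn$. Mecke's formula states that $\E\sum_j\Theta(p_j,\Nn-\delta_{p_j})=\int\E\Theta(p,\Nn)\,dp$. Combined with \eqref{campbell}, it shows that the conditional law of $\ell_j$ given $\Nn$ is $Q(p_j,\Nn-\delta_{p_j})$.

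Let $d(Q)=\iint|l-l'|\,Q(dl)\,Q(dl')$. By conditional independence, the left side in the statement is $\E\sum_jF(s_j,y_j)\,d\big(Q(p_j,\Nn-\delta_{p_j})\big)$. By Mecke's formula, this equals $\int F(r,y)\,\E\,d(Q(p,\Nn))\,dp$, which is the right side.
\end{proof}

\begin{lemma}\label{small}
There is a bounded function $\epsilon$ with $\epsilon(0+)=0$ such that $\Delta(a,s)\le\epsilon(s-a)$ for a.e.\ $(a,s)$.
\end{lemma}

\begin{proof}
For $z<Z(a)$ we have $z=L^a_{T^{a,z}}$. Comparing both $\ell^{a,z}(s)$ and $\ell'^{\,a,z}(s)$ with $z$, we get
\[
\Delta(a,s)\le2\,\E\Big[Z(a)\sup_{t\le\tau}|L^s_t-L^a_t|\Big].
\]
By \eqref{tanaka}, \eqref{mean} and the uniform continuity of $W$ on $(-\infty,R]$, it suffices to bound $\E\sup_{t\le\tau}|M^s_t-M^a_t|^2$.

Consider the function $\Gamma(u)=(\sigma w(u),W(u)-W(u-\cdot))$, with values in $\R\oplus L^2(\pi)$. It vanishes for $u\le0$, and its squared norm $k$ is locally integrable. By Doob's inequality and \eqref{mean}, the quantity to be bounded is at most
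\[
C\int_{-R}^{R}\|\Gamma(u+s-a)-\Gamma(u)\|^2\,du .
\]
This tends to $0$ with $s-a$, because translations are continuous in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{treeThm}]
We first show that $\Delta=0$ a.e.

Apply Proposition \ref{comparison} to $\ell^{a,z}$ and $\ell'^{\,a,z}$, both multiplied by the $\G_a$-measurable indicator of $\{z<Z(a)\}$. For all but countably many $z<Z(a)$, the condition $T_j<T^{a,z}$ is equivalent to $\ell_j<z$. So the two inputs differ only through the individuals $j$ for which $z$ lies between $\ell_j$ and $\ell'_j$. Integrating over $z$ and using Lemma \ref{palm}, we obtain
\[
\Delta(a,s)\le\E\sum_{j:\,s_j<a}|\ell_j-\ell'_j|\int_a^sw(s-u)\ind{u<s_j+y_j}\,du=\int_0^a\Delta(r,a)\,K(a,s;r)\,dr ,
\]
where $K(a,s;r)=\int_a^sw(s-u)\,\bar\pi(u-r)\,du$.

By \eqref{ladder}, $r\mapsto w(r)K(a,s;r)/w(s)$ is a sub-probability density on $(0,a)$. Let $S_0>S_1>\cdots$ be the following killed chain. The pair $(S_1,S_0)$ is uniform on $\{0<a<s<R\}$. Given the past and $(S_n,S_{n-1})=(a,s)$, the next point $S_{n+1}$ has this density. Each pair $(S_{n+1},S_n)$ has an absolutely continuous law, so our almost everywhere inequalities apply to it.

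The inequality above says that $\vartheta(a,s)=\Delta(a,s)/(w(a)w(s))$ is subharmonic for the chain. With Lemma \ref{small} and \eqref{Wfacts}, this gives, for every $n$,
\[
\E\,\vartheta(S_1,S_0)\le\E\big[\vartheta(S_{n+1},S_n);\text{ not killed}\big]\le C\,\E\big[\epsilon(S_n-S_{n+1});\text{ not killed}\big].
\]
The gaps $S_n-S_{n+1}$ add up to at most $R$. So the right side tends to $0$ by dominated convergence, and $\Delta=0$ a.e.

We now recover the contour from areas, as T\'oth and Werner \cite{TW} do for the true self-repelling motion. Let $E=\{(a,z):0<z<Z(a)\}$, which is the same set for both copies. For a.e.\ pair of points of $E$ with $a<s$, we have
\[
T^{s,z'}<T^{a,z}\quad\text{if and only if}\quad z'<\ell^{a,z}(s).
\]
Since $\Delta=0$, the two copies order almost every pair in the same way.

By \eqref{occ}, the map $(a,z)\mapsto T^{a,z}$ sends Lebesgue measure on $E$ to Lebesgue measure on $(0,\tau)$. So $T^{a,z}$ is the area of the set of points of $E$ that precede $(a,z)$, and $T^{a,z}=T'^{\,a,z}$ a.e.\ on $E$. Using \eqref{occ} again, we find that $\tau=\tau'$ and that $\int_0^\tau g(t,Y_t)\,dt=\int_0^\tau g(t,Y'_t)\,dt$ for all $g$. Hence $Y=Y'$ on $[0,\tau)$.

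The first tree of $Y^R$ is therefore determined by the register on the dates $(0,R)$. By Lemma \ref{noise} and induction, so are the others. The pair driving $Y^R$ is a function of $Y^R$ and of the lifetimes, which are recorded in the register. With Lemma \ref{trunc}, this identifies the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levyThm} for one-sided jumps]
By symmetry we may assume that the jumps are positive. Until it leaves $(x-R,x+R)$, $X$ is a translate of the contour $Y^{2R}$ started at $R$. By Theorem \ref{treeThm} and Lemma \ref{noise}(2), $X$ is determined up to that exit time. Let $R\to\infty$.
\end{proof}

\section{L\'evy processes with jumps of both signs}\label{secTwo}

In this section $\sigma>0$ and $\pi$ is arbitrary. We adjoin the marks $\Mk$ to the register, and the word ``determined'' now allows their use. They are independent of $(X,\Nn)$.

By \eqref{occ}, given $X$, the finite times $T^{a,z}$ with $(a,z)\in\Mk$ form a Poisson process of rate $1$. Call them $\zeta=\zeta_1<\zeta_2<\cdots$. The marks behave as jumps of an extra kind that do not move the process, and Lemma \ref{noise} applies to the enlarged register. Our aim is to show that $L_\zeta$ is determined.

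\subsection{Finitely many jumps}
Let $X^\eps$ be the process obtained from $X$ by removing the compensated jumps of size at most $\eps<1$. It is the sum of a compound Poisson process and of a Brownian motion $X^0$ with drift $c_\eps=c-\int_{\eps<|y|\le1}y\,\pi(dy)$.

\begin{lemma}\label{finite}
$X^\eps$ is determined by its register.
\end{lemma}

\begin{proof}
By the one-sided case, $X^0$ is determined by its register $\Bw$. Let $\Np$ be an independent Poisson measure with intensity $\ind{|y|>\eps}\,da\,dz\,\pi(dy)$. Stop $X^0$ at the first of the times $T^{a,z}$ with $(a,z,y)\in\Np$, and let it jump by the corresponding $y$.

By \eqref{occ} and Lemma \ref{noise}(2), this path and $(\Bw,\Np)$ have the joint law of $X^\eps$, stopped at its first jump, and its register. So $X^\eps$ is determined up to its first jump. We conclude by Lemma \ref{noise}(3) and induction.
\end{proof}

\subsection{Lattice stacks}
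Let $0<h<\eps$, and write $[y]$ for a point of $h\Z$ nearest to $y$. We use four kinds of instructions, with the following rates.
\begin{itemize}
\item \emph{Gaussian steps}: $\pm h$, each at rate $\sigma^2/(2h^2)$.
\item \emph{Large jumps}: $[y]$ at rate $\pi(dy)$ for $|y|>\eps$, and $h\sgn(c_\eps)$ at rate $|c_\eps|/h$.
\item \emph{Small jumps}: $[y]$ at rate $\pi(dy)$ for $h<|y|\le\eps$, and one of $\pm h$ at the rate that makes the small jumps centred.
\item \emph{Marks}, which kill, at rate $1$.
\end{itemize}
The rate measure $\chi$ of the small jumps is centred, is carried by $[-2\eps,2\eps]$, and satisfies $\int y^2\,d\chi\le6\int_{|y|\le\eps}y^2\,d\pi$.

The stacks at the sites of $h\Z$ are independent Poisson processes of instructions, indexed by the rank $z>0$, with intensity $h\,dz$ times these rates. The local time of a walker at a site is the time spent there divided by $h$. A walker executes an instruction when its local time reaches the rank of that instruction.

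The \textbf{full walker} starts at $[x]$ and obeys all instructions. The \textbf{reduced walker} starts at $[x]$, uses the same stacks, and ignores the small jumps. Let $O$ and $O^\eps$ be their local times at death. We write $\int O=h\sum_aO(a)$. Both $\int O$ and $\int O^\eps$ are standard exponential variables.

Ignoring marks, the two walkers converge in law to $X$ and to $X^\eps$ as $h\to0$. Both converge to $X$ if also $\eps\to0$.

The next lemma is the least action principle of \cite{DF,FLP}.

\begin{lemma}\label{least}
Release finitely many full walkers in turn, each using the instructions left by its predecessors. Let $F\ge0$ be a function on $h\Z$, and suppose that the set $\mathcal I$ of instructions whose rank is at most the value of $F$ at their site is finite. Suppose also that, for each site $a$, the number of instructions of $\mathcal I$ at $a$ is at least the number of walkers started at $a$ plus the number of instructions of $\mathcal I$ leading to $a$. Then the total local time of the walkers is at most $F$. In particular, it does not depend on their order.
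\end{lemma}

\begin{proof}
Consider the first instruction outside $\mathcal I$ to be executed, and let $a$ be its site. All instructions of $\mathcal I$ at $a$ have already been executed, so the number of visits to $a$ exceeds their number. Each of these visits began with a release or with an instruction of $\mathcal I$. This contradicts the hypothesis.

Every visit ends with an instruction, so the total local time is at most $F$. Finally, the total local time for any one order satisfies the hypothesis on $F$.
\end{proof}

\subsection{Convergence of local times}
We need a convergence result that tolerates a path-dependent perturbation. Lattice local times are interpolated linearly.

\begin{lemma}\label{ltconv}
Let $h_n\to0$. Let $S^n$ be a process on $h_n\Z$ whose jumps have predictable intensity
\[
\frac{\sigma^2}{2h_n^2}(\delta_{h_n}+\delta_{-h_n})+\pi_n+\kappa^n_t\chi_n .
\]
Suppose that the random walk given by the first two terms converges in law to a L\'evy process with Gaussian coefficient $\sigma$. Suppose also that $\chi_n$ is centred with support shrinking to $\{0\}$, and that $0\le\kappa_t^n\le\kappa_n$ for constants with $\kappa_n\int y^2d\chi_n\to0$. Then $S^n$ converges in law to that L\'evy process, jointly with its local times for the locally uniform topology.
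\end{lemma}

\begin{proof}
The perturbation is a martingale whose bracket tends to $0$, so $S^n$ converges. Spatial mollifications of the local times converge with it. It therefore suffices to show that the local times are asymptotically equicontinuous in $a$, uniformly on a bounded time interval $[0,t_0]$. We drop the index $n$.

Let $\mu_t=\pi_n+\kappa^n_t\chi_n$ and $\bar\mu=\pi_n+\kappa_n\chi_n$. Since the random walks converge, with no additional Gaussian part in the limit, we have
\[
\lim_{r\to0}\limsup_{n\to\infty}\int_{|y|\le r}y^2\,d\bar\mu=0 .
\]
For the same reason, for each $r$, the drift $b_t=\int_{|y|\le r}y\,d\mu_t$ is bounded uniformly in large $n$.

Let $D_a(u,y)=|u+y-a|-|u-a|$, and sum $D_a(S_{t-},\Delta S_t)$ over the jumps. The Gaussian steps have compensator $\sigma^2L^a$. Hence, for every site $a$,
\begin{equation}\label{latticeTanaka}
\sigma^2L^a_t=|S_t-a|-|S_0-a|-P^a_t-M^a_t-\int_0^tb_s\sgn(S_s-a)\,ds-C^a_t .
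\end{equation}
Here $P^a$ is the sum over the jumps larger than $r$, and $M^a$ is the compensated sum over the other jumps. With $L^*=\sup_aL^a$, the remaining term satisfies
\[
0\le C^a_t\le\int_0^tds\int_{|y|\le r}2|y|\ind{|S_s-a|<|y|}\,\bar\mu(dy)\le4L^*_t\int_{|y|\le r}y^2\,d\bar\mu .
\]
The process $P^a$ is bounded and Lipschitz in $a$, with tight constants.

Stop when $L^*$ reaches $K$. For two sites at distance $\delta$ we have $|D_a-D_{a'}|\le2(\delta\wedge|y|)$, and this difference vanishes unless $|u-a|\le\delta+|y|$. Since $(\delta\wedge|y|)^2(\delta+|y|)\le2\delta y^2$, the bracket of $M^a-M^{a'}$ is at most $CK\delta$. The Burkholder--Rosenthal inequality gives
\[
\E\sup_{t\le t_0}|M^a_t-M^{a'}_t|^4\le C(K^2\delta^2+\delta^4),
\]
where $C$ does not depend on $K$ or on large $n$. By Kolmogorov's criterion, on any compact interval of levels, $M$ is equicontinuous in probability and $\E\sup_{a,t}|M^a_t|^2\le C(1+K)$.

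Choose $r$ so small that $C^a\le\sigma^2L^*/2$. The range of $S$ up to $t_0$ is tight. So \eqref{latticeTanaka} and the last bound show that $\limsup_n\p(L^*_{t_0}\ge K)\to0$ as $K\to\infty$.

On $\{L^*_{t_0}<K\}$, every term on the right of \eqref{latticeTanaka} other than $C^a$ is asymptotically equicontinuous in $a$. The term $C^a$ is uniformly small when $r$ is small.
\end{proof}

We compare stacks with registers through countably many coordinates, given by continuous test functions $g$ and $f$ with compact support. These coordinates are the sum of $\sigma^{-1}y\,g(a,z)$ over the Gaussian steps, the sum of $g(a,z)$ over the marks, and the sum of $f(a,z,y)$ over the other instructions, where $f$ vanishes near $y=0$.

\begin{lemma}\label{regconv}
Fix $\eps$ and let $h\to0$. Then $O$ and the stacks converge jointly in law to $(L_\zeta,\Nn,\Mk)$. Likewise, $O^\eps$ and the stacks without their small jumps converge to the corresponding triple for $X^\eps$. The same holds for the total local time of several walkers released in turn.
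\end{lemma}

\begin{proof}
By Lemma \ref{ltconv}, the walker converges jointly with its local times and with the sum of its Gaussian steps. Its lifetime is an independent exponential variable. So $O$ converges, uniformly and with tight support.

Split each coordinate according to whether the instructions have been read. For the Gaussian steps, the part that has been read is the stochastic integral of $g(S_{t-},\rho_t)$ against their normalized sum. It converges jointly with the rest by \cite[Thm.~2.2]{KP}. For the other instructions, the part that has been read is a continuous functional of the path and its local times.

Given the path, the unread part is a coordinate of independent stacks, with the test function evaluated at $(a,z+O(a))$. These test functions converge uniformly. By Lemma \ref{noise}(2), the limit is the law of $(L_\zeta,\Nn,\Mk)$. The other two statements are proved in the same way.
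\end{proof}

\subsection{Covering an interval by loops}
Fix $z,\eta,K>0$. A \textbf{loop} starts from a site and makes the jumps of a full walker. It also makes additional jumps with intensity $\kappa_t\chi$, where $\kappa$ is predictable with values in $[0,K/\eta]$. It stops when it is killed, or when its local time at the starting site reaches $z$. In the second case it stops where it started.

The \textbf{reach} $\Lambda$ of a loop is the distance from its starting site to the first site on its right, the starting site included, where its final local time is less than $\eta$. We cap $\Lambda$ at $1$.

\begin{lemma}\label{loop}
Let $\delta,K>0$. There are $z,\eta,m>0$ with the following property. For $\eps$ small enough, and then $h$ small enough, every loop satisfies
\[
\E\Lambda\ge m\qquad\text{and}\qquad\p(\text{the loop is killed})\le\delta m .
\]
\end{lemma}

\begin{proof}
Let the loop start at $0$. For $X$ started at $0$, the variable $L^0_\zeta$ is exponential, with some mean $u\in(0,\infty)$.

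Fix $z$ and $\eta$. Lemma \ref{ltconv} applies along any sequence of loops for which $\eps,h\to0$. So the upper limit of the probability of being killed is at most $\p(L^0_\zeta\le z)\le z/u$.

Next take $\eta=\eta_0z$, and rescale space by $z$ and time by $z^2$. The process $z^{-1}X_{z^2t}$ converges in law to $\sigma B$ as $z\to0$. Hence Lemma \ref{ltconv}, with limit $\sigma B$, applies along any sequence of rescaled loops for which $z\to0$ and $\eps$ and $h$ tend to $0$ fast enough. The rescaled killing rate is $z^2$, which tends to $0$.

By the second Ray--Knight theorem, the rescaled local times at the end of the loop converge on the positive half-line to a Feller diffusion started at $1$. The level $H$ at which this diffusion reaches $0$ satisfies $\p(H>a)=1-e^{-\sigma^2/(2a)}$, so $\E H=\infty$. We can therefore choose $\eta_0$ so small that the level at which it first reaches $2\eta_0$ has mean larger than $2/(u\delta)$.

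By Fatou's lemma,
\[
\liminf_{z\to0}\ \liminf_{\eps\to0}\ \liminf_{h\to0}\ \inf\frac{\E\Lambda}{z}>\frac2{u\delta},
\]
where the infimum is over all loops. It remains to take $z$ small and $m=2z/(u\delta)$.
\end{proof}

\begin{proposition}\label{stability}
$\displaystyle\lim_{\eps\to0}\ \limsup_{h\to0}\ \E\int|O-O^\eps|=0$.
\end{proposition}

\begin{proof}
Run the reduced walker first. Let $\Omega_K$ be the event that $O^\eps\le K$ and that $O^\eps$ vanishes outside $[x-K,x+K]$. By Lemma \ref{ltconv},
\[
\lim_{K\to\infty}\ \limsup_{\eps\to0}\ \limsup_{h\to0}\ \p(\Omega_K^c)=0 .
\]

Given the reduced walker, two families of instructions have not been looked at, and they are independent Poisson processes. The first consists of all instructions of rank above $O^\eps$. The second consists of the small jumps of rank at most $O^\eps$, which we call \emph{pending}.

Take $z,\eta,m$ from Lemma \ref{loop}. On $\Omega_K$ we release auxiliary walkers in turn, and denote by $A$ their current total local time. At a site $a$, they read the first family at unit speed, beginning at rank $O^\eps(a)$. As long as $A(a)<\eta$, they also read the pending instructions at $a$, at speed $O^\eps(a)/\eta$. Thus all pending instructions at $a$ have been executed once $A(a)\ge\eta$.

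Each auxiliary walker starts at the leftmost site of $[x-K,x+K]$ where $A<\eta$. It stops when it is killed, or when its own local time at that site reaches $z$. Conditionally on the past, it is a loop. We continue until $A\ge\eta$ on the whole interval.

Each loop moves the leftmost such site to the right by at least its reach. So the reaches add up to at most $2K+1$. By Wald's argument and Lemma \ref{loop}, the expected number of loops is at most $(2K+1)/m$. The expected number of killed loops is then at most $(2K+1)\delta$. Killing occurs at rate $1$, so this number is also the expected total duration of the loops. Hence, for the final value of $A$,
\[
\E\Big[\int A\,;\,\Omega_K\Big]\le(2K+1)\delta .
\]

Let $F=O^\eps+A$. Every instruction of rank at most $F$ has been executed exactly once, and no other instruction has been executed. We count departures and arrivals at each site, a mark counting as a departure. The reduced walker has one excess departure, at $[x]$. A loop that is not killed has none. A killed loop has one, at its starting site. So $F$ satisfies the hypothesis of Lemma \ref{least} for one walker started at $[x]$, and $O\le O^\eps+A$ on $\Omega_K$.

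Since $\int O$ and $\int O^\eps$ are standard exponential variables, we conclude that
\[
\E\int|O-O^\eps|=2\,\E\int(O-O^\eps)^+\le2(2K+1)\delta+2\sqrt{2\,\p(\Omega_K^c)} .
\]
Let $h\to0$, then $\eps\to0$, then $\delta\to0$, and finally $K\to\infty$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{levyThm} for $\sigma>0$]
Fix $\eps$. Take a subsequential limit in law of $O$, $O^\eps$ and the stacks as $h\to0$. By Lemma \ref{regconv}, the limit of $O$ and the stacks has the law of $(L_\zeta,\Nn,\Mk)$. By Lemmas \ref{regconv} and \ref{finite}, the limit of $O^\eps$ is a measurable function $\Xi_\eps(\Nn,\Mk)$.

Fatou's lemma and Proposition \ref{stability} give
\[
\lim_{\eps\to0}\E\int\big|L^a_\zeta-\Xi_\eps(\Nn,\Mk)(a)\big|\,da=0 .
\]
So $L_\zeta$ is determined. Hence so is $\zeta=\int L^a_\zeta\,da$. So is $X_\zeta$, which is the level of the only mark $(a,z)$ with $z\le L^a_\zeta$. By Lemma \ref{noise} and translation invariance, we can iterate. Every pair $(\zeta_k,X_{\zeta_k})$ is therefore a function of $(\Nn,\Mk)$.

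It remains to remove the marks. Let $X'$ be a copy of $X$ that is conditionally independent of it given $\Nn$. Take $\Mk$ independent of $(X,X',\Nn)$. The triples $(X,\Nn,\Mk)$ and $(X',\Nn,\Mk)$ have the same law, so $X_{\zeta_k}=X'_{\zeta_k}$ for all $k$.

Given $(X,X')$, the times $\zeta_k$ form a Poisson process of rate $1$. Thus $X_t=X'_t$ for a.e.\ $t$, and $X=X'$ by right-continuity. So $X$ is a function of $\Nn$ alone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
By Theorem \ref{levyThm} and Lemma \ref{noise}, the total local time for each order of release is a function of $(\Nn,\Mk)$. By Lemma \ref{regconv}, the lattice total for that order and the stacks converge jointly in law to this function and $(\Nn,\Mk)$. By Lemma \ref{least}, the lattice total is the same for all orders. So the limiting functions are almost surely equal.
\end{proof}

\end{document}
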